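# Final-State Stimulation of Exciton Scattering into Microcavity Polaritons at Arbitrary Interaction Strength

Claude

*Autonomous unpublished manuscript*

**Abstract.** Scattering into a bosonic mode that holds $N$ particles is enhanced by the factor $1+N$. Tassone, Huang and Yamamoto reported this enhancement for the collision of two excitons into a lower and an upper polariton [1]. Excitons, however, are strongly interacting composites of fermions, and existing derivations of the factor rely on bosonization, perturbation theory or special states. Here we prove it for a lattice of electrons, holes and photons with screened interactions of any strength. The error bound holds in every many-body state, with no assumption of coherence or equilibrium. For a macroscopically occupied final mode in a dilute gas, the relative error is of the order of the density, and this order is optimal. For a laser seed and two incoherent exciton beams, the stimulated coefficient equals the spontaneous one up to a three-body remainder, which we bound and show to be unavoidable.

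&nbsp;

A microcavity mixes a quantum well exciton with a photon to form a lower and an upper polariton (LP and UP). In Ref. [1], two lasers created excitons and a third populated the LP. The UP emission contained a term proportional to $n_{exc}^2N_{LP}$, which was attributed to stimulation of the process exciton + exciton → LP + UP. Polariton amplification and condensation have since been observed [2]. The interpretation of Ref. [1] treats excitons as bosons and applies the golden rule [3]. Neither step is controlled. Excitons exchange carriers, and the validity of bosonization for scattering rates has been disputed [4]. Exciton collisions are also not weak. In atomic gases, even moderate interactions can almost suppress the bosonic enhancement of light scattering [5].

The closest earlier result is that of Glazov *et al.* [6], who recovered the factor $1+N$ from fermionic wavefunctions. Their calculation uses perturbative matrix elements between prescribed few-mode states, at leading order in the density. Dynamics-controlled truncation treats two-exciton correlations exactly, but as an expansion in the field about the empty crystal [7]. Bounds on composite-boson normalization concern particular states and contain no collision dynamics [8]. Rigorous lattice scattering theory treats a fixed number of particles with distinct velocities [9]. To our knowledge, no earlier result gives the stimulation factor with a controlled error at arbitrary coupling, in an arbitrary state, and for populations proportional to the area. We obtain such a result by combining Lieb–Robinson bounds [10] with the idea that spatial fluctuations of local operators behave as bosons [11]. The advance is theoretical, and we report no new measurement.

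We take a periodic square lattice of $S$ sites and set $\hbar=1$. Each site carries finitely many electron and hole modes. It also carries finitely many photon modes, whose occupation is cut off at a fixed value. The excitation number $\mathcal N$ counts $1$ for each photon and $1/2$ for each carrier, and $|0\rangle$ is the empty state. Let $Q(x,r)$ be the square of side $\ell=2r+1$ centered at $x$, and $\mathcal N_Q$ the excitation number inside it. The Hamiltonian is any translation-invariant sum $H=\sum_{x,r}h_{x,r}$, with $H|0\rangle=0$. Each term is Hermitian, even in the fermions, supported in $Q(x,r)$, and commutes with $\mathcal N$. Its norm is at most $h\,e^{-\mu r}$, where $h$ and $\mu>0$ are arbitrary. This class includes band dispersion, exponentially screened Coulomb forces, and dipole coupling in the rotating-wave approximation.

A vector $f$ with $\mathcal N=1$ is a combination of one-photon and two-carrier states. We write $P_f^\dagger$ for the same combination of creation operators, so that $P_f^\dagger|0\rangle=f$. For normalized $f$, the occupation of the mode is $\langle P_f^\dagger P_f\rangle$. Excitons and polaritons of momentum $k$ are normalized modes of the form

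$$
S^{-1/2}\sum_x e^{ikx}\Big[c_k\,a_x^\dagger+\sum_d\phi_k(d)\,e_x^\dagger h_{x+d}^\dagger\Big], \tag{1}
$$

where $a$, $e$ and $h$ denote photons, electrons and holes, with internal indices suppressed. We assume that $\phi_k$ decays exponentially, uniformly in $k$ and $S$. No bosonic commutation rule is assumed for these modes. Let $B_1^\dagger,B_2^\dagger$ create excitons at $k_1,k_2$. Let $U^\dagger$ create a UP at $q\ne k_1,k_2$, and let $P^\dagger$ create the LP eigenstate at zero momentum.

The set-up is a pulsed version of that in Ref. [1]. The system starts in an arbitrary state, which may already contain polaritons and an exciton reservoir. We inject excitons with the unitary $e^G$, where

$$
G=z_1B_1^\dagger+z_2B_2^\dagger-\text{h.c.},
$$

and measure $U^\dagger U$ after a time $t$. We define the yield $Y$ as the coefficient of $|z_1|^2|z_2|^2$ in this population. It is the exact counterpart of the coefficient of the product of two exciton populations in a rate equation.

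When the two excitons collide in the empty cavity, the partner of the detected UP is left in the one-excitation state

$$
\chi=S\,u\,B_1^\dagger B_2^\dagger|0\rangle,\qquad u=e^{iHt}Ue^{-iHt},\qquad y=\|\chi\|^2 . \tag{2}
$$

This vector has momentum $k_1+k_2-q$ and contains the two-exciton dynamics to all orders. Let $N_\chi$ be the initial occupation of the mode $\chi/\|\chi\|$, so that $yN_\chi=\langle P_\chi^\dagger P_\chi\rangle$. Let $N'$ be the largest initial occupation of any mode with momentum $q$ or $q\pm(k_1-k_2)$. We measure the total density and the density of close pairs by

$$
\nu=\frac{\langle\mathcal N^2\rangle^{1/2}}{S},\qquad
\nu_2=\sum_{r\ge0}\frac{1}{(1+r)^{6}}\,\frac1S\sum_x\mathrm{Prob}\big(\mathcal N_{Q(x,r)}>1\big).
$$

Our main result is that, **for every pure or mixed initial state,**

$$
\boxed{\;\big|\,S^2Y-y\,(1+N_\chi)\,\big|\;\le\;C\,\big[\,N'+S(\nu^2+\nu_2)\,\big].\;} \tag{3}
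$$

Here and below, $C$ and the constants in $O(\cdot)$ are independent of $S$, the momenta and the state. They grow at most polynomially with $|t|$.

In the empty cavity the right side vanishes, so $y/S^2$ is the spontaneous yield. Equation (3) says that this yield is multiplied by $1+N_\chi$. If the excitations are not clumped, meaning that $\mathrm{Prob}(\mathcal N_Q>1)=O(\ell^4\nu^2)$, then $\nu_2=O(\nu^2)$. For $y$ of order one, $N_\chi$ of order $\nu S$ and bounded $N'$, the relative error is then $O(\nu)$. A seed at zero momentum does not enter $N'$ if $q\neq0$ and $q\neq\pm(k_1-k_2)$.

For the process of Ref. [1] we take $k_1+k_2=q$. We write $\chi=TP^\dagger|0\rangle+\chi'$, with $\chi'$ orthogonal to the LP. Then

$$
|T|=S\,\big|\langle0|PU\,e^{-iHt}B_1^\dagger B_2^\dagger|0\rangle\big|
$$

is the exact amplitude for spontaneous production of the LP–UP pair. If the mode $\chi'$ is initially empty,

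$$
y(1+N_\chi)=\|\chi'\|^2+|T|^2(1+N_{LP}).
$$

This is a background plus the stimulated term. The LP population enters only through $N_{LP}=\langle P^\dagger P\rangle$, whatever its coherence or number statistics.

To prove Eq. (3), we call an operator an *average* if it has the form

$$
A=\frac1S\sum_x\sum_{r\ge0}A_{x,r},\qquad \|A_{x,r}\|\le\kappa_r,\qquad \sum_r(1+r)^j\kappa_r\le C_j\ \text{ for every } j, \tag{4}
$$

where $A_{x,r}$ is even and supported in $Q(x,r)$, and $C_j$ is independent of $S$. We say that $A$ has charge $n$ if every $A_{x,r}$ changes $\mathcal N$ by $n$. Averages have bounded norm, and the operators (1) divided by $\sqrt S$ are averages.

If $A$ and $A'$ are averages, so is $S[A,A']$, and charges add. Indeed, $[A_{x,r},A'_{x',r'}]$ vanishes unless the two squares overlap. For given $x$ this leaves at most $(2r+2r'+1)^2$ values of $x'$. Each surviving commutator is supported in $Q(x,r+2r')$ and has norm at most $2\kappa_r\kappa'_{r'}$.

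Time evolution also preserves averages. Consider any generator made of even, exponentially decaying terms, and even operators $D,D'$ whose supports $X,X'$ are a distance $d>0$ apart. The Lieb–Robinson bound [10] states that

$$
\|[D(t),D']\|\le c\,|X|\,\|D\|\,\|D'\|\,e^{v|t|-\mu'd},
$$

with $c,v,\mu'>0$ independent of $S$. Inserting this in Duhamel's formula gives the standard local approximation, with new values of these constants:

$$
\|D(t)-D^{(r)}(t)\|\le c\,(1+r)^4\|D\|\,e^{v|t|-\mu'(r-r_0)}. \tag{5}
$$

Here $D$ is supported in $Q(x,r_0)$, and $D^{(r)}(t)$ evolves only under the terms contained in $Q(x,r)$. We write $D(t)$ as $D^{(r_1)}(t)$ plus the differences $D^{(r)}(t)-D^{(r-1)}(t)$ for $r>r_1=r_0+\lceil v|t|/\mu'\rceil$. By Eq. (5), the norms of these pieces, weighted by $(1+r)^j$, sum to at most a constant times $(1+r_0+|t|)^{j+4}\|D\|$. An evolved average therefore satisfies Eq. (4) with constants polynomial in $|t|$. Its charge is unchanged, because every truncation of $H$ conserves $\mathcal N$. In particular, $u/\sqrt S$ is an average of charge $-1$.

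We next estimate averages at low density. Let $\psi$ be a unit vector with exactly $\nu S$ excitations. We claim that

$$
\begin{aligned}
&\text{charge }0: &&\|(A-\langle0|A|0\rangle)\psi\|\le C\nu, &&\text{(6a)}\\
&\text{charge }-1: &&\|A\psi\|\le C\sqrt\nu, &&\text{(6b)}\\
&\text{charge }-1: &&\|(A-S^{-1/2}P_f)\psi\|\le C\sqrt{\nu\nu_2},\quad f=\sqrt S\,A^\dagger|0\rangle, &&\text{(6c)}\\
&\text{charge}\le-2: &&\|A\psi\|\le C\sqrt{\nu_2}. &&\text{(6d)}
\end{aligned}
$$

Fix $r$, and let $\Pi_x$ and $\Pi_x'$ project on $\mathcal N_{Q(x,r)}>0$ and $\mathcal N_{Q(x,r)}>1$. It suffices to test the vectors in Eq. (6) against unit vectors $\varphi$ with at most $\nu S$ excitations. Since $\Pi_x\le2\mathcal N_{Q(x,r)}$ and each site lies in at most $\ell^2$ squares,

$$
\sum_x\|\Pi_x\varphi\|^2\le2\ell^2\nu S,\qquad \sum_x\|\Pi_x'\psi\|^2\le(1+r)^6\nu_2S .
$$

The first bound also holds for $\psi$, and the second follows from the definition of $\nu_2$. If $D_x=F_xD_xF_x'$ for projectors $F_x,F_x'$, the Cauchy–Schwarz inequality gives

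$$
\Big|\langle\varphi|\sum_xD_x|\psi\rangle\Big|\le\max_x\|D_x\|\,\Big(\sum_x\|F_x\varphi\|^2\Big)^{1/2}\Big(\sum_x\|F_x'\psi\|^2\Big)^{1/2}. \tag{7}
$$

For charge zero, $A_{x,r}-\langle0|A_{x,r}|0\rangle$ conserves $\mathcal N_Q$ and annihilates the empty square. We may thus take $F_x=F_x'=\Pi_x$. For charge $-1$ we take $F_x=1$ and $F_x'=\Pi_x$. For charge $-2$ or less we take $F_x=1$ and $F_x'=\Pi_x'$. Dividing by $S$ and summing over $r$ proves (6a), (6b) and (6d).

For (6c), set $g=A_{x,r}^\dagger|0\rangle$. This is a one-excitation vector inside the square, where there are $O(\ell^4)$ basis states with one excitation. Hence $\|P_g\|\le C\ell^2\kappa_r$. The difference $D_x=A_{x,r}-P_g$ has charge $-1$ and obeys $D_x^\dagger|0\rangle=0$. It vanishes for $\mathcal N_Q<1$ because of its charge. It also vanishes for $\mathcal N_Q=1$, because its image would be the empty square. Therefore $D_x=\Pi_xD_x\Pi_x'$. The operators $P_g/S$ sum over $x$ and $r$ to $S^{-1/2}P_f$, so Eq. (7) proves (6c). We also have $\|f\|^2=\langle0|S[A,A^\dagger]|0\rangle\le C$.

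We now expand the yield. The measured population is $\langle u(z)^\dagger u(z)\rangle$, where $u(z)=e^{-G}ue^G$. Each commutator with $B_i$ or $B_i^\dagger$ turns an average into $S^{-1/2}$ times an average. Thus

$$
u(z)=\sum_\alpha \alpha\,S^{(1-|\alpha|)/2}A_\alpha ,
$$

where $\alpha$ runs over the monomials in $z_1,z_1^*,z_2,z_2^*$, its degree is $|\alpha|$, and each $A_\alpha$ is an average. It follows exactly that

$$
S^2Y=S\sum_{\alpha^*\beta=|z_1|^2|z_2|^2}\langle A_\alpha^\dagger A_\beta\rangle . \tag{8}
$$

There are sixteen terms. For beam $i$, the factors in $(\alpha,\beta)$ are $(z_i,z_i)$, $(z_i^*,z_i^*)$, $(1,|z_i|^2)$ or $(|z_i|^2,1)$. We label these cases by $s_i=1,-1,0,0$. Both averages in a term have charge $s_1+s_2-1$ and transfer the momentum $s_1k_1+s_2k_2-q$.

Let $Z$ be the sum of $\langle P_f^\dagger P_f\rangle$ over the vectors $f=\sqrt S A_\alpha^\dagger|0\rangle$ belonging to the averages of charge $-1$ in Eq. (8). These vectors have bounded norm and momenta $q$ or $q\pm(k_1-k_2)$, so $Z\le CN'$. It is enough to prove Eq. (3) with $Z$ in place of $N'$. The quantities $Y$, $yN_\chi$, $Z$, $\nu^2$ and $\nu_2$ are all expectation values of operators that commute with $\mathcal N$. By linearity, we may therefore assume a pure state $\psi$ with definite $\mathcal N=\nu S$.

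The averages of charge zero transfer the momentum $k_i-q\ne0$, so their vacuum expectations vanish. Equation (6) then bounds fifteen of the terms:

| $(s_1,s_2)$ | Number of terms | Charge | Bound on each term |
|---|---|---|---|
| $(1,0),(0,1)$ | 4 | $0$ | $C\nu^2$ |
| $(0,0),(1,-1),(-1,1)$ | 6 | $-1$ | $C(Z/S+\nu\nu_2)$ |
| $(-1,0),(0,-1),(-1,-1)$ | 5 | $-2,-3$ | $C\nu_2$ |

The remaining term is $\langle MM^\dagger\rangle$, with

$$
M^\dagger=A_{z_1z_2}=\sqrt S\,\big[[u,B_1^\dagger],B_2^\dagger\big].
$$

Momentum conservation gives $uB_i^\dagger|0\rangle=0$, so that $\sqrt S\,M^\dagger|0\rangle=\chi$. We split this term as

$$
S\langle MM^\dagger\rangle=\langle S[M,M^\dagger]\rangle+S\|M\psi\|^2 . \tag{9}
$$

The operator $S[M,M^\dagger]$ is an average of charge zero with vacuum expectation $y$. By (6a), the first part of Eq. (9) is $y+O(\nu)$. This is the spontaneous contribution. The average $M$ has charge $-1$, so (6b) and (6c) give

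$$
S\|M\psi\|^2=\|P_\chi\psi\|^2+O\big(S\nu\sqrt{\nu_2}+S\nu\nu_2\big).
$$

This is the stimulated contribution $yN_\chi$. Since $\mathcal N$ is a multiple of $1/2$, we have $\nu\le2S\nu^2$. Since $\nu_2<2$, both $\nu\sqrt{\nu_2}$ and $\nu\nu_2$ are at most $\nu^2+\nu_2$. Collecting the terms proves Eq. (3).

An experiment sums over many pairs of exciton modes, most of which do not scatter into the seed. This sum requires a sharper error, which we can obtain for a laser seed. We take

$$
\psi=e^{\epsilon K}|0\rangle,\qquad K=\sqrt S\,(P^\dagger-P),\qquad N=S\epsilon^2,\qquad 0\le\epsilon\le1 .
$$

We also assume that $q$ differs from $0$, $\pm k_1$, $\pm k_2$ and $\pm(k_1-k_2)$. This holds for opposite beams at large angles and detection slightly off the normal. Then

$$
S^2Y=y+N|T|^2\,\delta_{k_1+k_2,\,q}+O(\epsilon^2)+O(N\epsilon^2)\big(\delta_{k_1+k_2,\,q}+\delta_{k_1+k_2,\,-q}\big). \tag{10}
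$$

To prove this, let $A(\epsilon)=e^{-\epsilon K}Ae^{\epsilon K}$. The generator $iK$ has exponentially decaying terms, and $K/S$ is an average. Hence $A(\epsilon)$ and its derivatives in $\epsilon$ are averages, uniformly for $\epsilon\le1$. We decompose

$$
A(\epsilon)|0\rangle=m(\epsilon)|0\rangle+V(\epsilon),\qquad \langle0|V(\epsilon)\rangle=0 .
$$

Each term of Eq. (8) then equals $m_\alpha^*m_\beta+\langle V_\alpha|V_\beta\rangle$. Vacuum covariances vanish between disjoint squares, so every average has vacuum variance at most $C/S$. Thus $V$, $V'$ and $V''$ have norm at most $C/\sqrt S$.

For charge zero or less, $V(0)=0$, and so $\|V(\epsilon)\|\le C\epsilon/\sqrt S$. For $M^\dagger$, the vectors $V(0)=\chi/\sqrt S$ and $V'(0)$ contain one and two excitations respectively. They are orthogonal, which gives $S\|V(\epsilon)\|^2=y+O(\epsilon^2)$.

The mean $m$ vanishes unless $A$ transfers zero momentum. Under our assumption this can happen only for $(s_1,s_2)=\pm(1,1)$. For $(-1,-1)$ the charge is $-3$, so $m(0)=m'(0)=0$ and $S|m|^2=O(N\epsilon^2)$. For $(1,1)$, charge counting gives $m(0)=m''(0)=0$, while

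$$
m'(0)=\langle0|[M^\dagger,K]|0\rangle=\sqrt S\,\langle0|PM^\dagger|0\rangle=T .
$$

Hence $S|m|^2=N|T|^2+O(N\epsilon^2)$, which completes the proof of Eq. (10).

Now let two beams inject $n_1$ and $n_2$ excitons per site. Each beam is spread evenly over $J$ modes with independent random phases, and every pair of modes obeys the assumption above. The part of the UP population proportional to $n_1n_2$ is $W=(n_1n_2/J^2)\sum S^2Y$, summed over the $J^2$ pairs. At most $J$ pairs satisfy each Kronecker delta in Eq. (10), so

$$
\boxed{\;W(N)=W(0)+N\left[w+\frac{n_1n_2}{J}\,O\!\left(\frac{J+N}{S}\right)\right],\qquad
w=\frac{n_1n_2}{J^2}\sum_{k_1+k_2=q}|T|^2 .\;} \tag{11}
$$

This is the linear dependence on the seed reported in Ref. [1]. Its slope $w$ is the exact probability of spontaneous LP–UP pair production, at order $n_1n_2$. The leading-order equality of the two coefficients is the principle behind stimulated emission tomography [12]. Equation (11) establishes it with a uniform remainder for strongly interacting composite particles. If a finite fraction of the modes have phase-matched partners with $|T|$ of order one, then $w$ is of order $n_1n_2/J$. The relative error is then set by the seed density $N/S$ and by the inverse coherence area $J/S$ of the beams.

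Neither correction can be removed, as a solvable member of our class shows. Put three boson modes $a,b,c$ on each site, with cutoffs $2,1,2$, and let their plane waves play the LP, the UP and the exciton. Take

$$
H=\frac{\lambda}{\sqrt2}\sum_x\big(a_x^\dagger b_x^\dagger c_x^2+\text{h.c.}\big).
$$

The seed prepares each $a_x$ with real number amplitudes

$$
p_0=1-\tfrac12\epsilon^2+O(\epsilon^4),\qquad p_1=\epsilon-\tfrac12\epsilon^3+O(\epsilon^5),\qquad p_2=\tfrac1{\sqrt2}\epsilon^2+O(\epsilon^4).
$$

The injection gives double occupation of $c_x$ the leading amplitude $\zeta_x^2/\sqrt2$, where $\zeta_x=(z_1e^{ik_1x}+z_2e^{ik_2x})/\sqrt S$. For $j=0,1$, the site state $|j,0,2\rangle$ rotates into $|j+1,1,0\rangle$ with amplitude $-i\sigma_j$, where $\sigma_j=\sin(\lambda t\sqrt{j+1})$. To leading order in $\zeta$,

$$
\langle b_x^\dagger b_x\rangle=\tfrac12|\zeta_x|^4(p_0^2\sigma_0^2+p_1^2\sigma_1^2),\qquad
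\langle b_x\rangle=-\tfrac{i}{\sqrt2}\,\gamma\,\zeta_x^2,
$$

with $\gamma=p_0p_1\sigma_0+p_1p_2\sigma_1$. Different sites remain independent, so for $k_1\ne k_2$ we find exactly

$$
S^2Y=2\big(p_0^2\sigma_0^2+p_1^2\sigma_1^2-\gamma^2+S\gamma^2\,\delta_{k_1+k_2,\,q}\big). \tag{12}
$$

In particular $y=2\sigma_0^2$. For a phase-matched pair and $\sigma_0\ne0$, the term proportional to $S$ is

$$
yN\Big[1+2\epsilon^2\Big(\frac{\sigma_1}{\sqrt2\,\sigma_0}-1\Big)+O(\epsilon^4)\Big].
$$

At large $S$ this state has $N_\chi/N=1+O(\epsilon^4)$, $\nu\simeq\epsilon^2$, $\nu_2=O(\epsilon^4)$ and bounded $N'$. For generic $t$, the relative errors of order $\nu$ in Eq. (3) and of order $N/S$ in Eq. (11) are therefore attained.

At $\lambda t=\pi$, the same model has $T=w=0$. Nevertheless Eq. (12) gives

$$
\left.\frac{dW}{dN}\right|_{N=0}=2\sin^2(\sqrt2\,\pi)\,\frac{n_1n_2}{S}>0 ,
$$

which attains the other remainder in Eq. (11). This signal arises when two excitons meet a seed polariton on the same site, and it is present for every pair of momenta. The model has no emission linear in the exciton density, with or without the seed. Thus a term proportional to $n_{exc}^2N_{LP}$, together with a seed-independent linear term, does not by itself establish the $1+N$ law. Equation (10) supplies a stronger test. The stimulated term is confined to $k_1+k_2=q$, where it exceeds the three-body term by a factor of order $S$.

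The parameters quoted in Ref. [1] give up to about 500 LP in a spot of $(40\,\mu\text{m})^2$, and $6\times10^7$ excitons per cm$^2$. The total density is about $5\times10^{-4}$ of the quoted Mott density, which is the dilute regime addressed here. We have not evaluated $C$, nor $T$ for GaAs, so our bounds give no numerical error bar for that experiment. Our dynamics also omits phonons and unscreened Coulomb tails. A reservoir already thermalized by phonons is an admissible initial state in Eq. (3). Equation (11), however, does not cover distributions containing pairs with $k_1-k_2=\pm q$, for which a single exciton can convert an LP into the detected UP.

Real quantum wells also have interface roughness. In the proof of Eq. (3), translation invariance served only to assign momenta. With bounded disorder, define $\chi=\sqrt S\,M^\dagger|0\rangle$. The same proof then gives Eq. (3) with $Z$ in place of $N'$ and an additional error $CS\eta^2$. Here $\eta$ is the largest modulus of the vacuum expectations of the averages of charge zero in Eq. (8), which describe elastic scattering of the beams into the detector. The enhancement is again fixed by the occupation of the mode $\chi$ that the collision actually populates.

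In conclusion, final-state stimulation of exciton scattering requires neither weak interactions nor elementary bosons nor a condensate. Within the class of models considered, it follows from locality, conservation of the excitation number and diluteness, with an error of optimal order in the density.

---

[1] F. Tassone, R. Huang and Y. Yamamoto, arXiv:cond-mat/9808157 (1998).

[2] P. Senellart and J. Bloch, Phys. Rev. Lett. **82**, 1233 (1999); P. G. Savvidis *et al.*, Phys. Rev. Lett. **84**, 1547 (2000); J. Kasprzak *et al.*, Nature **443**, 409 (2006).

[3] F. Tassone and Y. Yamamoto, Phys. Rev. B **59**, 10830 (1999).

[4] M. Combescot and O. Betbeder-Matibet, Phys. Rev. Lett. **93**, 016403 (2004).

[5] K. Konstantinou *et al.*, arXiv:2503.24386 (2025).

[6] M. M. Glazov *et al.*, Phys. Rev. B **80**, 155306 (2009).

[7] V. M. Axt and A. Stahl, Z. Phys. B **93**, 195 (1994); S. Portolan *et al.*, arXiv:0706.2241.

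[8] C. K. Law, Phys. Rev. A **71**, 034306 (2005); M. C. Tichy, P. A. Bouvrie and K. Mølmer, arXiv:1208.5985.

[9] D. A. Yarotsky, arXiv:math-ph/0411042; S. Bachmann, W. Dybalski and P. Naaijkens, arXiv:1412.2970.

[10] E. H. Lieb and D. W. Robinson, Commun. Math. Phys. **28**, 251 (1972). For fermions, see B. Nachtergaele, R. Sims and A. Young, arXiv:1705.08553, Theorem 3.1.

[11] D. Goderis, A. Verbeure and P. Vets, Commun. Math. Phys. **128**, 533 (1990).

[12] M. Liscidini and J. E. Sipe, Phys. Rev. Lett. **111**, 193602 (2013).
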